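# Privacy amplification from weak local randomness with exponentially small error

Claude

*Autonomous unpublished manuscript*

## 1. Problem and results

**Model.** Alice holds $(X,W)$ and Bob holds $(Y,W)$. The three sources are independent, have length at most $n$, and satisfy
$$H_\infty(W)\ge k,\qquad H_\infty(X),H_\infty(Y)\ge h.$$
The parties have no other randomness. The *rate* of a source is its min-entropy divided by its length.

Eve is unbounded, so we take her to be deterministic. She controls the content and timing of every delivery. A party aborts on a failed check or on a malformed or withheld message. Eve's view $E$ contains all messages and all accept/abort decisions.

A protocol with outputs $R_A,R_B$ has *error* $\varepsilon$ if:

1. On every input, both parties accept with the same key when Eve is passive.
2. For every Eve, $(R_A,R_B,E)$ is $\varepsilon$-close to the triple obtained by replacing all accepted keys by one fresh uniform string.

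This gives both robustness and secrecy. As is standard since [DW09], the error is not conditioned on acceptance. We aim for error $2^{-\ell}$ and write
$$\lambda=\ell+\lceil\log n\rceil .$$

### Best previous results

The source paper [Li10] makes two contributions.

First, it uses $O(\lambda)$ *uniform* local bits, in $\Theta(\lambda)$ rounds. Li [Li23] has since obtained two rounds with asymptotically optimal parameters.

Second, it allows *weak* local sources. For any constant local rate it achieves $\ell=\Omega(\log k)$, and it leaves $\ell=k^{\Omega(1)}$ open. The best later bounds I know come from applying a strong two-source extractor locally and then running [Li23]. This survey is from memory.

| Result | Sources | Security $\ell$ in polynomial time | Messages |
|---|---|---|---|
| [Li10] | any constant local rate, $k\ge\mathrm{polylog}\,n$ | $\Omega(\log k)$ | $\Theta(\log k)$ |
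| [Raz05] + [Li23] | local or shared rate above $1/2$ | $\Omega(\min(h,k))$ | 2 |
| [Bou05, Lew19] + [Li23] | equal lengths, all rates above $4/9$ | $\Omega(k)$ | 2 |
| [CZ16, Li16] + [Li23] | $h,k\ge\mathrm{polylog}\,n$ | $O(\log n)$ | 2 |
| **Theorem 1** | $h,k\ge\mathrm{polylog}\,n$ | $\min(h,k)^{\Omega(1)}$ | 3 |
| **Theorem 2** | **any** constant local or shared rate | $\Omega(\min(h,k))$ | 5 |

At small rates, the known route gives only inverse-polynomial error, because it lacks a low-error two-source extractor. Low-error three-source extractors exist [Li15], but here no party holds all three sources.

### New results

**Theorem 1.** There is an absolute constant $C$ such that, if $h,k\ge\lambda^C$, there is a polynomial-time three-message protocol with error $2^{-\ell}$ and key length at least $k-C\lambda$.

**Theorem 2.** For every $\delta>0$ there is a constant $C$ with the following property. Let $1\le r\le\lambda$ be an integer, $k\ge C\lambda$ and $h\ge Cr\lambda$. Suppose that either both local sources have rate at least $\delta$, or $W$ has rate at least $\delta$. Then there is a polynomial-time five-message protocol with error $2^{-\ell}$, communication at most $Cr\lambda$, and key length at least $(1-2^{-r})k-C\lambda$.

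These improve [Li10] and the later bounds as follows.

- For the local $(n,\delta n)$-sources of [Li10], take $r=\lceil\log(k/\lambda)\rceil$. The entropy loss is $O(\lambda)$ and the security reaches $\ell=\Omega(k)$, which exceeds what the open problem asks. This security is optimal up to a constant, since Eve can guess $W$.
- With $r$ constant, $O(\ell+\log n)$ local bits suffice to extract 99% of the entropy **even when those bits have an arbitrarily small constant rate**. This count includes the final extraction seed.
- Theorem 1 gives negligible error when all three sources have only polylogarithmic entropy.

I claim no improvement where low-error two-source extractors already apply.

**Credit for ideas.** I use non-malleable MAC keys [DW09], liveness tests [RW03], matching conversations [BR93], and the change of measure for unpredictability games [DY13]. Somewhere-random tables with passwords of growing length come from [Li10]. As I recall, [CG25] applies the condenser of Fact 3 to pairs of sources to obtain leakage resilience.

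The main new idea is in Section 5. Alice extracts randomness using an *unauthenticated* message from Bob. So few messages make this extraction fail that, if Eve substitutes one, Alice's reply cannot help her pass Bob's test.

## 2. Tools

We write $\Delta$ for statistical distance and $U$ for a fresh uniform string. A variable $B$ is *$\eta$-uniform given $Z$* if $\Delta((B,Z),(U,Z))\le\eta$.

Revealing $t$ bits lowers average conditional min-entropy $\tilde H_\infty$ by at most $t$. Except with probability $2^{-\lambda}$, it lowers ordinary min-entropy by at most $t+\lambda$.

All functions below are computable in polynomial time, and inputs are padded when necessary. The constant $c$ is a large absolute integer, and $e\ge\log n$.

**Fact 1** [GUV09, DORS08]. There is an extractor $\mathrm{Ext}_e$ with seed length $ce$ and output length $m$ such that, if $\tilde H_\infty(B\mid Z)\ge2m+ce$ and $S$ is an independent uniform seed, then $\mathrm{Ext}_e(B,S)$ is $2^{-e}$-uniform given $(Z,S)$.

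If $S$ is only $\eta$-uniform given $(B,Z)$, the error grows by at most $2\eta$.

**Fact 2** [Li23]. There is a function $\mathrm{nm}$ with seed length at most $ce$ and output length $2e$ with the following property. If $H_\infty(W)\ge ce$, $S$ is an independent uniform seed, and $g$ has no fixed point, then $\mathrm{nm}(W,S)$ is $2^{-e}$-uniform given $(S,\mathrm{nm}(W,g(S)))$.

**Fact 3** [BCDT19]. For $k_0\ge\mathrm{polylog}(n/\varepsilon)$, there is a $\mathrm{poly}(n,\log(1/\varepsilon))$-time function with $m=k_0-O(\log(1/\varepsilon))$ output bits. On any two independent $(n,k_0)$-sources, its output is $\varepsilon$-close to having min-entropy $m-o(\log(1/\varepsilon))$.

**Fact 4** [Zuc07]. For each $\delta>0$, there is a map from $N$ bits to $D=O(1)$ rows, of a common length between $\Omega(N)$ and $N$. On a source of rate at least $\delta$, its output is $2^{-\Omega(N)}$-close to a mixture of distributions each having a row of rate at least $0.9$.

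**Fact 5** [Raz05]. For $L\ge\log n$, there is a function $\mathrm{Raz}$ with $L$ output bits and the following property. Take two independent sources of length at most $n$ and min-entropy at least $cL$, the first of rate at least $0.9$. The output is $2^{-1.5L}$-uniform given either source.

**Conventions.** We assume that $\lambda$ exceeds a suitable constant and prove error $O(2^{-\lambda})$. Adding a constant to $\lambda$ then gives the theorems. The constant $C$ is chosen last, so every entropy requirement of size $O(\lambda)$ is met. A prime marks a value as received.

### Authentication

For a key $(a,b)\in\mathbb F_{2^e}^2$ and a message of a fixed number $t\le n$ of field elements, let
$$\mathrm{MAC}_{a,b}(M)=b+\sum_{i=1}^tM_ia^i.$$
With a uniform key, an adversary who sees at most one tag can tag a new message with probability at most $n2^{-e}$.

**Lemma 1** (after [DW09]). Let $W,S$ be as in Fact 2. An adversary sees $S$ and may make one query $(S',M')$, receiving $\mathrm{MAC}_{\mathrm{nm}(W,S')}(M')$. She wins if she outputs $(M,\mathrm{MAC}_{\mathrm{nm}(W,S)}(M))$ without having queried $(S,M)$. She wins with probability at most $(n+1)2^{-e}$.

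*Proof.* Put $g(S)=S'$ if she queries a seed $S'\ne S$. Otherwise let $g(S)$ be any seed other than $S$. The game is determined by $S$, $\mathrm{nm}(W,g(S))$ and $\mathrm{nm}(W,S)$. Replace the last of these by a uniform key, at cost $2^{-e}$, and apply the one-time bound. ∎

## 3. A security criterion

Both protocols agree on a string $V$ of $2cr\lambda$ bits and extract the key from $W$ with seed $V$. Let $\mathcal T$ be the transcript of the undisturbed run on the same inputs. Call a run *matching* if both of the following hold:

- If Alice accepts, every message except possibly the last is delivered as in $\mathcal T$.
- If Bob accepts, every message is delivered as in $\mathcal T$.

**Lemma 2.** Suppose that:

- **(M)** Against every Eve, the run is matching except with probability $O(2^{-\lambda})$.
- **(F)** In the undisturbed run there is an $O(\lambda)$-bit variable $\Gamma$ such that $\mathcal T$ is a function of $(\Gamma,V)$, and $V$ is $O(2^{-\lambda})$-uniform given $(W,\Gamma)$.

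Then an explicit key $R=\mathrm{Out}(W,V)$ of length $(1-2^{-r})k-O(\lambda)$ gives error $O(2^{-\lambda})$.

*Proof.* Split $V$ into $r$ seeds and put $\kappa=k-|\Gamma|-2c\lambda$. With the $i$-th seed, use $\mathrm{Ext}_{2\lambda}$ to extract $\lfloor\kappa/2^i\rfloor$ bits from $W$. Let $\mathrm{Out}$ be the concatenation. It has the stated length because $r\le\lambda$.

With independent uniform seeds, the average min-entropy of $W$ given $\Gamma$ and the earlier seeds and outputs is at least $\kappa/2^{i-1}+2c\lambda$. So Fact 1 applies at each step. By (F), $R$ is therefore $O(2^{-\lambda})$-uniform given $\mathcal T$.

Now simulate Eve's attack from $\mathcal T$ alone: each simulated party follows $\mathcal T$ and aborts on any deviating delivery. Let $a(\mathcal T)=1$ if, in the simulation, no message other than the last is altered or withheld.

Suppose the real run is matching. It agrees with the simulation until a message other than the last deviates, since an altered last message is rejected in both. There are two cases.

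- If $a=0$, nobody accepts in the real run, so the real and ideal triples coincide.
- If $a=1$, the two triples are the same function of $(\mathcal T,R)$ and $(\mathcal T,U)$ respectively.

The error is thus at most $2\Pr[\text{not matching}]+\Delta((\mathcal T,R),(\mathcal T,U))$. ∎

## 4. Proof of Theorem 1

Set $e=4\lambda$, $L=ce$ and $r=\lceil\log n\rceil$.

### Local seeds

Apply Fact 3 with $\varepsilon=2^{-L}$ and $k_0=\lambda^{O(1)}$. Let $F$ be the first $L$ output bits. The entropy gap is $o(L)$, hence at most $\lambda-1$. So on independent $k_0$-sources, each value of $F$ has probability at most
$$2^{\lambda-1-L}+2^{-L}\le2^{\lambda-L}.$$

We make this bound hold given $W$, adapting an argument of Barak. For each $z$, fewer than $2^{k_0}$ strings $w$ satisfy $\Pr[F(X,w)=z]>2^{\lambda-L}$. Otherwise the uniform distribution on those strings would violate the bound. Since $k\ge k_0+L+\lambda$, all $w$ outside a set of probability $2^{-\lambda}$ satisfy
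$$\Pr[F(X,w)=z]\le2^{\lambda-L}\quad\text{for all }z.\tag{1}$$
The same holds for $Y$.

Let $S$ be $F(X,W)$ cut to the seed length of $\mathrm{nm}$, and let $Q=F(Y,W)$. These are independent given $W$. Hence, for every set $\mathcal E$,
$$\Pr[(W,S,Q)\in\mathcal E]\le2^{1-\lambda}+2^{2\lambda}\Pr[(W,U,U')\in\mathcal E].\tag{2}$$

### Protocol

1. Alice sends $S$.
2. Bob sends $Q$ and $\mathrm{MAC}_{\mathrm{nm}(W,S')}(Q)$.
3. Alice checks the tag on $Q'$ using $\mathrm{nm}(W,S)$. She sends $V=\mathrm{Ext}_e(X,Q')$ and its tag under the $2e$-bit key $\mathrm{Ext}_e(W,Q')$. She accepts with $\mathrm{Out}(W,V)$.

Bob checks the tag on $V'$ using $K=\mathrm{Ext}_e(W,Q)$ and accepts with $\mathrm{Out}(W,V')$.

### Condition (F)

Let $V^*=\mathrm{Ext}_e(X,Q)$. Fix $w$ satisfying (1) for $Y$. Then $Q$ is independent of $(X,S)$, and its distribution is pointwise at most $2^\lambda$ times uniform. Also
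$$\tilde H_\infty(X\mid S)\ge h-L\ge2|V|+ce.$$
By Fact 1, $V^*$ is $2^{\lambda-e}$-uniform given $(S,Q)$. Averaging over $w$,
$$V^*\text{ is }O(2^{-\lambda})\text{-uniform given }(W,S,Q).\tag{3}$$
So (F) holds with $\Gamma=(S,Q,\mathrm{nm}(W,S),K)$.

### Condition (M)

Let $\mathcal E_1$ be the event that Alice accepts although $Q'\ne Q$ or Bob has not previously received $S'=S$. This event is determined by $(W,S,Q)$.

Suppose first that $S,Q$ are independent and uniform, and fix $Q$. Then $\mathcal E_1$ is a win in the game of Lemma 1. Eve's only extra information is Bob's decision on a premature third message, and guessing this bit costs a factor of 2. So (2) gives, for the real seeds,
$$\Pr[\mathcal E_1]\le2^{1-\lambda}+2^{2\lambda}\cdot2(n+1)2^{-4\lambda}=O(2^{-\lambda}).$$

Let $\mathcal E_2$ be the event that $\mathcal E_1$ does not occur and Bob accepts a third message that Alice has not previously sent. Outside $\mathcal E_1$, Alice's third message, if any, is $(V^*,\mathrm{MAC}_K(V^*))$. Thus $\mathcal E_2$ is determined by $(W,S,Q,V^*)$. By (3), at cost $O(2^{-\lambda})$ we may replace $V^*$ by an independent uniform string, whose value we then fix.

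Again suppose that $S,Q$ are independent and uniform. Outside $\mathcal E_1$, a delivery to Alice before Bob has spoken makes her abort. We may therefore regard $S'$ as a function of $S$. By Fact 1, $K$ is $2^{-e}$-uniform given
$$(S,\ \mathrm{nm}(W,S),\ \mathrm{nm}(W,S'),\ Q).$$
These values determine everything Eve sees before her forgery, except at most one tag under $K$. She succeeds with probability at most $(n+1)2^{-e}$. Applying (2) gives $\Pr[\mathcal E_2]=O(2^{-\lambda})$.

Outside $\mathcal E_1\cup\mathcal E_2$ the run is matching. Since $2^{-r}k\le1$, Lemma 2 proves Theorem 1. ∎

## 5. Proof of Theorem 2

Constants may now depend on $\delta$. A *table* has $D$ rows, with $D$ from Fact 4. It is *$\eta$-somewhere uniform* if it is $\eta$-close to a mixture of distributions each having a uniform row. Truncating the rows preserves this property.

### 5.1 Tables

The following construction is from [Li10].

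**Lemma 3.** Let $\lambda\le L=O(\lambda)$. There is an explicit $F$, producing tables with $L$-bit rows, such that $F(X,w)$ is $2^{-L/2}$-somewhere uniform for all $w$ outside a set of probability $2^{-L/2}$. The same holds for $Y$.

*Proof.* For large $C$, the error in Fact 4 is at most $2^{-L}$ and Fact 5 applies.

*Suppose $X$ has rate at least $\delta$.* Condense it into rows $X_j$ and output the rows $\mathrm{Raz}(X_j,W)$. In each component of the mixture from Fact 4, one output row is $2^{-1.5L}$-uniform given $W$. Average that row's distance from uniform over the components. By Markov's inequality, this average exceeds $2^{-3L/4}$ with probability at most $2^{-3L/4}$ over $w$. Adding the condenser error gives the claim.

*Suppose $W$ has rate at least $\delta$.* Condense it into rows $W_j$ and output the rows $\mathrm{Raz}(W_j,X)$. Call $v$ poor if $\mathrm{Raz}(v,X)$ is not $2^{-3L/4}$-close to uniform. A source of rate $0.9$ is poor with probability at most $2^{-3L/4}$. So all the $W_j$ are poor with probability at most $2^{-3L/4}+2^{-L}$. ∎

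### 5.2 Merging a table

Lemmas of the next kind appear in [BRSW06, Coh15]. I prove the version needed here by alternating extraction [DP07]. It is important that $b$ does not depend on $L$.

**Lemma 4.** For $e\ge\log n$ there is an integer $b$ with $e\le b=O(e)$ such that the following holds whenever $b\le L\le n/D$. There is an explicit $f$ with $ce$ output bits such that $f(B,A)$ is $O(2^{-e})$-uniform given $A$, for every $(n,b)$-source $B$ and every independent table $A$ with $L$-bit rows, one of them uniform.

*Proof.* Put $s=ce$, and recursively define
$$b_j=js+\sum_{i<j}t_i,\qquad t_j=c(e+b_j).$$
Let $T_j$ be the first $t_j$ bits of row $j$ of $A$. Starting from $G_0=0^s$, define the $s$-bit strings
$$M_j=\mathrm{Ext}_e(A,G_{j-1}),\qquad \alpha_j=\mathrm{Ext}_{e+b_j}(B,T_j),$$
$$\beta_j=\mathrm{Ext}_e(B,M_j),\qquad G_j=\alpha_j\oplus\beta_j.$$
Output $G_D$.

Write $\Pi_j=(M_i,T_i,\alpha_i,\beta_i)_{i\le j}$. These values total $O(e)$ bits, so a large enough $b=O(e)$ meets every entropy requirement below. We repeatedly use that $A$ and $B$ stay independent given a sequence of values, each computed from the earlier values and just one of $A,B$.

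Let row $j^*$ be uniform, and say "nearly uniform" for $O(2^{-e})$-uniform. We show that $G_j$ is nearly uniform given $(\Pi_{j-1},A)$ for every $j\ge j^*$.

*Base case $j=j^*$.* Let $y$ be the value of $(M_1,T_1,\dots,M_{j-1},T_{j-1},M_j)$, which has $b_j$ bits. For fixed $y$, the tuple $(\alpha_1,\beta_1,\dots,\alpha_{j-1},\beta_{j-1},\beta_j)$ is a function $\phi_y(B)$.

Consider the event that these tuples equal $y$ and $z$, and that $T_j=t$. It is the intersection of $\{\phi_y(B)=z\}$ with an event about $A$ of probability at most $2^{-t_j}$. So the distance of $\alpha_j$ from uniform, given these values, is at most
$$\sum_y\sum_{z,t}\Pr[\phi_y(B)=z]\,2^{-t_j}\,\Delta\big((\mathrm{Ext}_{e+b_j}(B,t)\mid\phi_y(B)=z),\,U\big)\le2^{b_j}2^{-e-b_j}=2^{-e}.$$
By conditional independence, we may also reveal $A$. Since $\beta_j$ is among the revealed values, the claim follows.

*Inductive step $j>j^*$.* Let $\Theta=(\Pi_{j-2},M_{j-1},T_{j-1},T_j)$. By induction, $G_{j-1}$ is nearly uniform given $(\Theta,A)$. By Fact 1, $M_j$ is nearly uniform given $(\Theta,G_{j-1})$. By conditional independence, this remains true when $B$ is also given.

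Now $\Theta'=(\Pi_{j-1},T_j,\alpha_j)$ is a function of $(\Theta,B)$. By Fact 1, $\beta_j$ is nearly uniform given $(\Theta',M_j)$. By conditional independence, it is nearly uniform given $(\Theta',A)$. Since $\Theta'$ contains $\alpha_j$, the claim follows. ∎

### 5.3 Passwords

For parameters $e\ge\lambda$ and $u$, put $p=u+(c+1)e$. Define the *password*
$$\pi(w,T)=(\mathrm{Ext}_e(w,T_j))_{j\le D},$$
where each entry has $p$ bits and $T_j$ is the first $ce$ bits of row $j$ of the table $T$.

**Lemma 5.** Assume that:

- Given $W=w$, the table $T$ is $2^{-\lambda}$-somewhere uniform, for all $w$ outside a set of probability $2^{-\lambda}$.
- $\Lambda_1,\dots,\Lambda_N$ are functions of $w$, each with at most $k-2p-ce$ output bits, and $N\le2^{e-\lambda}$.
- $\Xi$ is independent of $W$, though possibly correlated with $T$.

Then, for any lists $\mathcal L_i(\xi,y)$ of size at most $2^u$,
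$$\Pr[\exists i:\ \pi(W,T)\in\mathcal L_i(\Xi,\Lambda_i(W))]=O(2^{-\lambda}).$$

*Proof.* Call $(w,s)$ *$i$-heavy* if
$$\Pr[\mathrm{Ext}_e(W,s)=\mathrm{Ext}_e(w,s)\mid\Lambda_i(W)=\Lambda_i(w)]>2^{1-p}.$$
In any distribution on $p$ bits, the points of probability above $2^{1-p}$ have total mass at most twice the distance from uniform. By Fact 1, $(W,U)$ is therefore heavy for some $i$ with probability at most $2N2^{-e}\le2^{1-\lambda}$. By the first assumption, except with probability $O(2^{-\lambda})$, some pair $(W,T_j)$ is heavy for no $i$.

Now fix $\Xi=\xi$, which does not change the distribution of $W$, and fix $i,j,s$. Consider the event that $(W,s)$ is not $i$-heavy and $\mathrm{Ext}_e(W,s)$ is the $j$-th entry of a member of $\mathcal L_i(\xi,\Lambda_i(W))$. Its probability is at most $2^{u+1-p}$. A union bound over $i,j,s$ gives
$$ND\,2^{ce}\,2^{u+1-p}\le2D\,2^{-\lambda}.\qquad∎$$

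### 5.4 The protocol

Choose the parameters in the following order.

- Put $\mu=Dc\lambda+\lambda$. Take $b$ from Lemma 4 with $e=2\mu$, put $L=c(b+\lambda)$, and take the corresponding $f$.
- Let $A=F(X,W)$ and $Q=F(Y,W)$ be the tables of Lemma 3.
- Let $P$ be $A$ with its rows cut to $c\lambda$ bits. Thus $\mu=|P|+\lambda$.
- Use $\mathrm{nm}$ and $\mathrm{MAC}$ with $e=2\lambda$.
- Define three passwords with these parameters:

| Password | $e$ | $u$ |
|---|---|---|
| $\pi_1$ | $b+\lambda$ | $u_1=\lvert Q\rvert+\lambda$ |
| $\pi_2$ | $\lambda$ | $u_2=u_1+\lvert P\rvert+2c\mu+\lvert\pi_1\rvert$ |
| $\pi_3$ | $\lambda$ | $u_3=u_2+\lvert\pi_2\rvert+2\lambda$ |

All these lengths are $O(\lambda)$. Below, $S$ has the seed length of $\mathrm{nm}$ and $|V|=2cr\lambda$.

1. Alice sends $P$.
2. Bob sends $Q$.
3. Alice computes $Z=f(Q',A)$ and $(S,V)=\mathrm{Ext}_{2\mu}(X,Z)$. She sends $S$, $V$ and $\pi_1(W,Q')$.
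4. Bob checks the password against $\pi_1(W,Q)$. He sends $\pi_2(W,P')$ and $\mathrm{MAC}_{\mathrm{nm}(W,S')}(P',Q,V')$.
5. Alice checks these against $\pi_2(W,P)$ and $\mathrm{MAC}_{\mathrm{nm}(W,S)}(P,Q',V)$. She sends $\pi_3(W,Q')$ and accepts with $\mathrm{Out}(W,V)$.

Bob checks the last password against $\pi_3(W,Q)$ and accepts with $\mathrm{Out}(W,V')$. Correctness and the communication bound are immediate.

### 5.5 Few messages spoil Alice's extraction

Call Eve *orderly* if she makes her deliveries in protocol order. Then $P'$ is a function of $P$, and $Q'$ is a function of $(P,Q)$.

**Claim A.** There are sets $\mathrm{Bad}_w$, each of size less than $2^b$ and not depending on Eve, with the following property. Against any orderly Eve, except with probability $O(2^{-\lambda})$ over $(W,A,Q)$, either $Q'\in\mathrm{Bad}_W$ or the conditional distribution of $(S,V)$ is $2^{-\lambda}$-close to uniform.

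*Proof.* For the exceptional $w$ in Lemma 3 for $X$, set $\mathrm{Bad}_w=\emptyset$. These have total probability at most $2^{-\lambda}$. Fix any other $w$. Then $A$ is $2^{-\mu}$-somewhere uniform, since $L\ge2\mu$.

Call $a$ typical if $\Pr[A=a]\ge2^{-DL-\lambda}$. Atypical values have total probability at most $2^{-\lambda}$.

For typical $a$, the source $X_a=(X\mid A=a)$ has min-entropy at least $h-DL-\lambda$. This suffices for Fact 1 because $h\ge Cr\lambda$. Let $\Sigma_a$ be the set of seeds $z$ for which $\mathrm{Ext}_{2\mu}(X_a,z)$ is not $2^{-\mu}$-close to uniform. By Markov's inequality, $\Sigma_a$ has density at most $2^{-\mu}$. For atypical $a$, put $\Sigma_a=\emptyset$. Define
$$\mathrm{Bad}_w=\{q:\ \Pr_A[f(q,A)\in\Sigma_A]>3\cdot2^{-\mu}\}.$$

Suppose this set had at least $2^b$ elements, and let $B$ be uniform on it and independent of $A$. Lemma 4 would give
$$\Pr[f(B,A)\in\Sigma_A]\le2^{-\mu}+O(2^{-2\mu})+2^{-\mu}\le3\cdot2^{-\mu},$$
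contradicting the definition of the set.

Now also fix $Q$, which is independent of $X$ given $w$. Eve's $Q'$ is one of at most $2^{|P|}$ fixed strings. Hence
$$\Pr[Q'\notin\mathrm{Bad}_w\text{ and }Z\in\Sigma_A]\le2^{|P|}\cdot3\cdot2^{-\mu}=3\cdot2^{-\lambda}.$$
Finally, given also $A=a$, the seed $Z$ is fixed and $X$ is distributed as $X_a$. So $(S,V)$ is $2^{-\mu}$-close to uniform whenever $a$ is typical and $Z\notin\Sigma_a$. ∎

### 5.6 Eve cannot use those messages

**Claim B.** Against any Eve, the following hold except with probability $O(2^{-\lambda})$.

1. If Bob accepts, Alice has previously sent message 5.
2. If Alice accepts, Bob has previously sent message 4.
3. If Bob passes the $\pi_1$ check while Alice has not sent message 5, then $Q'$ has already been delivered, that delivery came after Bob sent $Q$, and $Q'\notin\mathrm{Bad}_W$.

*Proof.* Eve's next delivery is determined by the contents of the messages sent so far and by the parties' status: how many messages each has sent, and any decisions made. There are only constantly many statuses, hence at most $2^\lambda$. Given $X$, the pair $(S,V)$ is determined by the $2c\mu$-bit string $Z$.

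(1) In a violation, Eve produces $\pi_3(W,Q)$ having seen at most messages 1–4. Her guess lies in a list of size $2^{u_3}$ determined by $X$. Apply Lemma 5 with $T=Q$, $\Xi=X$, $N=1$ and $\Lambda_1$ constant.

(2) In a violation, she produces $\pi_2(W,P)$ having seen at most messages 1–3. Her guess lies in a list of size $2^{u_2}$ determined by $X$. Apply Lemma 5 in the same way with $T=P$.

(3) Fix $X=x$. This does not affect the distribution of $(W,Q)$, and we keep the sets $\mathrm{Bad}_w$ as already defined. In a violation, one of the following holds when Bob passes the check:

- Alice has not sent message 3.
- $Q'$ was Eve's first delivery. It is then a function of $P$, and hence of $W$.
- $Q'\in\mathrm{Bad}_W$.

Enumerate each $\mathrm{Bad}_w$. In the last two cases, $Q'=q_i(W)$ for one of at most $2^b$ fixed functions $q_i$.

Let $\Lambda_i(w)$ be the triple $(P,Z,\pi_1)$ that Alice computes from $x$, $w$ and $q_i(w)$. It has $O(\lambda)$ bits. In all three cases, Eve's view is determined by some $\Lambda_i(W)$, together with $Q$ and the status. Her guess for $\pi_1(W,Q)$ thus lies in a list of size $2^{u_1}$ determined by $\Lambda_i(W)$. Apply Lemma 5 with $T=Q$, $e=b+\lambda$ and $N\le2^b$. ∎

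### 5.7 Completing the proof

**Condition (F).** In the undisturbed run Bob always passes his first check. So Claim B(3) gives $\Pr[Q\in\mathrm{Bad}_W]=O(2^{-\lambda})$. By Claim A, $(S,V)$ is then $O(2^{-\lambda})$-uniform given $(W,A,Q)$. Take
$$\Gamma=\big(P,\ Q,\ S,\ \mathrm{nm}(W,S),\ \pi_1(W,Q),\ \pi_2(W,P),\ \pi_3(W,Q)\big).$$

**Condition (M).** Assume the conclusions of Claim B. If anyone accepts, then Alice accepts, Bob has sent message 4, messages 1–4 were delivered in order, and $Q'\notin\mathrm{Bad}_W$. Moreover, any premature fifth message was rejected.

Define an orderly adversary that simulates Eve and answers a premature fifth message by "abort". If Eve otherwise leaves protocol order, it finishes arbitrarily. On the runs just described, it makes the same deliveries of messages 1–4 as Eve.

For this orderly adversary, let $\mathcal E$ be the event that Bob sends message 4, Alice accepts, $Q'\notin\mathrm{Bad}_W$, and
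$$(S',P',Q,V')\ne(S,P,Q',V).$$
This event is determined by $(W,A,Q,S,V)$. By Claim A, replacing $(S,V)$ by independent uniform strings changes its probability by $O(2^{-\lambda})$.

After this replacement, condition on $V$ and on
$$\big(P,\ Q,\ \pi_1(W,Q'),\ \pi_2(W,P')\big).$$
This tuple is an $O(\lambda)$-bit function of $(W,A,Q)$. So $S$ remains uniform and independent of $W$. Except with probability $2^{-\lambda}$, $W$ retains min-entropy $k-O(\lambda)\ge2c\lambda$.

Now $\mathcal E$ implies a win in the game of Lemma 1, with query $(S',(P',Q,V'))$ and target message $(P,Q',V)$. Therefore
$$\Pr[\mathcal E]\le O(2^{-\lambda})+(n+1)2^{-2\lambda}=O(2^{-\lambda}).$$

Outside these exceptional events, any acceptance implies that $P,Q,S,V$ were delivered unchanged. Every password or tag that passed its check then also has its value from $\mathcal T$. So the run is matching, and Lemma 2 proves Theorem 2. ∎

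## 6. Limits

Reducing Theorem 1 to two short messages would require the low-error two-source extractors that these protocols avoid.

**Proposition.** A two-message protocol with error $\varepsilon$ and a $t$-bit first message yields an equally efficient two-source extractor, with error $2\varepsilon$, for min-entropies $h$ and $k+t+\log(1/\varepsilon)$.

*Proof.* Say Alice speaks first, and let $M(w)$ be her message when her local input is all zeros. Let $G(y,w)$ be Bob's key on receiving $M(w)$. By correctness, he always accepts that message.

Suppose $H_\infty(W)\ge k+t+\log(1/\varepsilon)$. Except with probability $\varepsilon$ over $m=M(W)$, the source $(W\mid M(W)=m)$ has min-entropy at least $k$. Run the protocol on this source against the Eve who delivers the constant $m$. Bob accepts with key $G(Y,W)$, which must be $\varepsilon$-close to uniform. Average over $m$. ∎

Theorem 2 matches the non-explicit security and entropy loss of [Li10], up to constants, whenever the local or shared sources have constant rate and $h=\Omega(k)$. I do not settle the case where all three sources have both vanishing rate and entropy only $O(\ell+\log n)$. There Theorem 1 needs entropy $(\ell+\log n)^{O(1)}$.
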